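\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\hT}{\hat T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf Explicit solution of the elliptic Calogero--Sutherland model\\[2mm]
with a universal radius of convergence}
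\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give explicit power series in the nome $q$ for all eigenvalues and eigenfunctions of the elliptic Calogero--Sutherland model. We prove that they converge in a disc that is the same for all states, all particle numbers and all couplings $\lambda\geq1/2$, with no non-resonance hypothesis. For every $0\le q<1$ their Mittag-Leffler sums give a complete orthogonal system of eigenfunctions, with simple joint spectrum obeying an exact quantization condition. We also prove that ordinary convergence for all $q<1$ is false.
\end{abstract}

\section{Introduction}

Langmann \cite{L} solved the elliptic Calogero--Sutherland (eCS) model by explicit series, and he proved their convergence for small nome when the state has no resonances. He left the general case open. In this paper we construct explicit series for every state and prove a lower bound for their radius of convergence that depends on neither the state nor the particle number. The proof rests on a difference equation in one variable for the eigenvalues (Proposition~\ref{baxter}) and on the maximum principle in the coupling parameter.

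\subsection{Background}

Let $N\geq2$, $\lambda>0$, $g=\lambda(\lambda-1)$ and $p=q^2$. The eCS Hamiltonian is
\begin{equation}
H=-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}+2g\sum_{j<k}V(x_j-x_k),\qquad V=-(\log\theta)'',
\end{equation}
where $\theta(x)=\sin(x/2)\prod_{m\geq1}(1-2p^m\cos x+p^{2m})$. Thus $V=\wp+c_0$, with a constant $c_0$ that is holomorphic in $|p|<1$. We put $z_j=\ee^{\ii x_j}$, $\rho_j=\frac12(N+1)-j$ and
\begin{equation}
\Theta(z)=(1-z)\prod_{m\geq1}(1-p^mz)(1-p^m/z),\qquad
\Delta=z^\rho\prod_{j<k}\Theta(z_k/z_j)=\prod_{j<k}2\ii\,\theta(x_j-x_k).
\end{equation}
As in \cite{KT,L}, the eigenfunctions of interest are of the form $|\Delta|^\lambda\cJ$, with $\cJ$ symmetric and analytic on the torus $|z_j|=1$. For $q=0$ the $\cJ$ are Jack polynomials. They are labeled by \emph{dominant} $n\in\Z^N$, that is $n_1\geq\dots\geq n_N$, and the eigenvalues are
\[
\cE^0_n=\sum_j(n_j^+)^2,\qquad n^+=n+\lambda\rho .
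\]

A \emph{resonance} of $n$ is a vector $m\in\Z^N$, $m\neq n$, with $\sum_jm_j=\sum_jn_j$ and $\cE^0_m=\cE^0_n$. The hypothesis of the convergence result \cite[Theorem 4.3.1(B)]{L} holds exactly when $n$ has no resonance. It fails for all states if $\lambda$ is an integer, and for $N\geq3$ it fails for infinitely many states at every $\lambda$. Where it holds, the range of $q$ obtained depends on $n$, on $N$ and on the arithmetic of $\lambda$.

\subsection{The nature of our results}

We write the eigenvalues as $\cE_n=\sum_jt_j^2$, where $t_j=n^+_j+O(p)$. The $t_j$ solve a system $t=n^++F(t)$, in which $F$ is an explicit sum over closed walks on $\Z$ (Theorem~\ref{implicit}). Lagrange inversion then gives $\cE_n$ to all orders, and the eigenfunctions are explicit sums over chains of dominant vectors (Proposition~\ref{chains}).

Our main result, Theorem~\ref{main}, is that all these series converge for
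\begin{equation}\label{p0}
|p|<p_0=\exp(-40-70/\lambda).
\end{equation}
In particular, $|q|<\ee^{-90}$ suffices for all $N$, all $n$ and the whole range $\lambda>1/2$ treated in \cite{L}. The constant is very small and we have not tried to optimize it; the content of the theorem is its uniformity.

One would most like to have convergence for all $q<1$. We prove that this is false, already for $N=\lambda=2$ (Theorem~\ref{counter}). What is true for all $0\leq q<1$ is that the same series, summed by Mittag-Leffler's method, give all eigenvalues and an orthogonal basis of eigenfunctions.

\subsection{Previous results}

The closest work besides \cite{L} is by Komori and Takemura \cite{KT}. They proved that perturbation theory around each Jack polynomial converges in some disc, and that the resulting joint eigenfunctions are holomorphic. For rational $\lambda$ they also separated the spectral clusters uniformly in $n$, on an interval of $p$ that depends on $N$ and on the denominator of $\lambda$. Our Hilbert space setting and our use of Rellich's theorem are theirs. Langmann, Noumi and Shiraishi \cite{LNS} proved convergence for the elliptic Ruijsenaars model, for each fixed state and generic coupling. We follow them in comparing symmetric with asymptotically free solutions. For $N=2$, analyticity of the Lam\'e accessory parameter near $q=0$ is also obtained in \cite{DGP}, and Takemura \cite{Ta} found radii of convergence less than $1$ numerically. Le Floch's convergence theorem for the related instanton sums \cite{LF} excludes the limit that describes the eCS model. We know of no earlier bound that is uniform in $N$.

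The difference equation that we use has appeared before. Its classical form is due to D'Hoker and Phong \cite{DP}. Grekov and Nekrasov \cite{GN} derived it for observables of a gauge theory, within the program of Nekrasov and Shatashvili \cite{NS}. The Wronski relation of Noumi and Sano \cite{NoS} is a relativistic counterpart. We prove the equation directly for the eigenvalues of the eCS operators, with a kernel modeled on the $Q$-operator of Kuznetsov, Mangazeev and Sklyanin \cite{KMS}. Treating such an equation by a Hill determinant is familiar from the Toda chain \cite{PG}.

\subsection{Plan of the paper}

Section~\ref{sec2} contains preliminaries, and Section~\ref{sec3} constructs formal solutions. The main results are in Section~\ref{sec4}, and Section~\ref{sec5} contains remarks. Several proofs are placed in three appendices.

\medskip\noindent\textbf{Notation:} We write $\delta_j=z_j\partial/\partial z_j=-\ii\partial/\partial x_j$ and $T^0(u;s)=\prod_j(u-s_j)$ for $s\in\C^N$. The vector $\alpha_{jk}$ has entry $1$ in place $j$, entry $-1$ in place $k$, and zeros elsewhere. The set $\Lambda_+$ consists of the sums of vectors $\alpha_{jk}$ with $j<k$, including $0$. The decreasing rearrangement of $m\in\Z^N$ is $[m]$, and $(p;p)=\prod_{m\geq1}(1-p^m)$.

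\section{Summary of preliminary results}\label{sec2}

\subsection{The commuting operators}

We use Hasegawa's form \cite{Ha} of the conserved quantities. For $u,\lambda\in\C$ let
\begin{equation}\label{That}
\hT(u)f=\frac1{\Delta(z)}\Bigl[\prod_{j=1}^N(u-\lambda\delta_j'-\delta_j)\,\Delta(z')f(z)\Bigr]_{z'=z}
=\sum_{r=0}^N(-1)^ru^{N-r}\,\hT_rf ,
\end{equation}
where $\delta'_j$ acts on $z'$. If $f$ is symmetric, the bracket is antisymmetric. Hence $\hT(u)$ preserves symmetric holomorphic functions near the torus. It also preserves power series in $p$ whose coefficients are symmetric Laurent polynomials. The next lemma is known; see \cite{KT,OS}.

\begin{lemma}\label{commute}
The operators $\hT(u)$ commute, and $\Delta^{-\lambda}H\Delta^{\lambda}=\hT_1^2-2\hT_2$. For $\lambda>0$, $-1<p<1$ and real $u$, the operator $\hT(u)$ is symmetric on analytic symmetric functions with respect to the weight $|\Delta|^{2\lambda}$.
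\end{lemma}

\noindent(Proof in Appendix~\ref{appA}.)

\medskip
The following lemma lets us normalize eigenfunctions by their value at $x=0$.

\begin{lemma}\label{unique}
Let $\lambda>0$ and $|p|<1$. Let $f$ be symmetric and holomorphic near $x=0$, and suppose that $\hT(u)f=T(u)f$ for a polynomial $T$. If $f$ vanishes at $x=0$, then $f=0$.
\end{lemma}

\noindent(Proof in Appendix~\ref{appA}.)

\subsection{Three classical theorems}

\emph{Lagrange--Good inversion} \cite{Go}. Let $F=(F_1,\dots,F_N)$ be power series in $p$ without constant term, whose coefficients are holomorphic near $s\in\C^N$. Then $t=s+F(t)$ has a unique solution in $s+p\,\C[[p]]^N$, and for every polynomial $G$,
\begin{equation}\label{good}
G(t)=\sum_{k\in\N_0^N}\Bigl(\prod_j\frac1{k_j!}\frac{\partial^{k_j}}{\partial s_j^{k_j}}\Bigr)
\Bigl[G(s)\det\Bigl(I-\frac{\partial F}{\partial s}\Bigr)\prod_jF_j(s)^{k_j}\Bigr].
\end{equation}

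\emph{Rellich's theorem} \cite[Theorem VII.3.9]{Ka}. Let $H_0$ be self-adjoint with compact resolvent. Let $U(p)$ be bounded, holomorphic near a real interval, and self-adjoint on that interval. Then $H_0+U(p)$ has an orthonormal eigenbasis whose vectors and eigenvalues are analytic on the whole interval. This includes the case of Hermitian matrices.

\emph{Mittag-Leffler summation} \cite[Theorem 32]{Har}. Let $f$ be holomorphic near the segment $[0,p]$, with Taylor coefficients $f_k$ at $0$. Then
\begin{equation}\label{ML}
f(p)=\lim_{\sigma\downarrow0}\sum_{k\geq0}\frac{f_k\,p^k}{\Gamma(1+\sigma k)} .
\end{equation}
By Cauchy's formula, $f$ may take values in a Banach space.

\section{Perturbative solution}\label{sec3}

In this section $\lambda$ is complex and all series are formal. Let $\cR$ be the ring of power series in
\begin{equation}\label{w}
w_0=pz_1/z_N,\qquad w_j=z_{j+1}/z_j\quad(1\leq j<N),
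\end{equation}
so that $p=w_0w_1\cdots w_{N-1}$. Its monomials are the $p^kz^{-\mu}$ with $k\geq0$ and $\mu+k\alpha_{1N}\in\Lambda_+$. Such a monomial has degree $Nk+\rho\cdot\mu$ in the $w_j$. We have $\Delta=z^\rho\sum_\mu d_\mu z^{-\mu}\in z^\rho\cR$, with leading coefficient $1$. By Jacobi's triple product,
\begin{equation}
d_\mu=(p;p)^{-N(N-1)/2}\sum_{\nu}\ \prod_{j<k}(-1)^{\nu_{jk}}p^{\nu_{jk}(\nu_{jk}-1)/2},
\end{equation}
where the sum is over all integers $(\nu_{jk})_{j<k}$ with $\sum\nu_{jk}\alpha_{jk}=\mu$.

\begin{lemma}\label{formal}
{\rm(a)} Let $s_j-s_k\notin\Z$ for $j\neq k$. There is a unique joint eigenfunction $J\in z^{s-\lambda\rho}\cR$ of the $\hT(u)$ in which $z^{s-\lambda\rho}$ has coefficient $1\in\C[[p]]$. Its eigenvalue is
\[
T(u)=\prod_j(u-t_j),\qquad t_j\in s_j+p\,\C[[p]].
\]
The coefficients of $J$ and of the $t_j$ are rational in $(s,\lambda)$, and regular under the stated condition.

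{\rm(b)} Let $n$ be dominant and $\lambda\notin(-\infty,0]$. There is a unique joint eigenfunction $J_n\in z^n\cR$ whose coefficients in $p$ are symmetric Laurent polynomials and in which $z^n$ has coefficient $1$. Its eigenvalue $T_n(u)$ is as in {\rm(a)}, with $s=n^+$. All coefficients are rational in $\lambda$, with no poles outside $(-\infty,0]$. For non-real $\lambda$, $J_n$ is the solution {\rm(a)} for $s=n^+$.
\end{lemma}

\begin{proof}
By \eqref{That}, $\hT(u)$ multiplies $z^{s-\lambda\rho}p^kz^{-\mu}$ by $T^0(u;s-\mu)$, up to terms of higher degree. In case (b) the same holds for the symmetrized monomials, which are labeled by dominant $m=n-\mu$.

In both cases $s-\mu$ is not a permutation of $s$ when $\mu\neq0$. This is clear in (a). In (b), either $\lambda>0$ and both $m^+$ and $n^+$ are strictly decreasing, or the imaginary parts force the permutation to be trivial. So we can choose $u_0$ with $T^0(u_0;s-\mu)\neq T^0(u_0;s)$ for all relevant $\mu\neq0$.

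Now solve the eigenvalue equation of $\hT(u_0)$ by induction on the degree. Monomials with $\mu\neq0$ determine $J$, and those with $\mu=0$ determine the eigenvalue. Every solution with this eigenvalue lies in $\C[[p]]J$: after subtracting a multiple of $J$, its lowest terms would have $\mu\neq0$, which is impossible. By commutativity, $\hT(u)J=T(u)J$. The simple roots of $T^0(u;s)$ lift to roots $t_j$ of $T$.

Each coefficient is obtained by finitely many arithmetic operations. The result does not depend on $u_0$, which can be adapted to any admissible parameter value. This gives the regularity statements. The last assertion follows from uniqueness.
\end{proof}

Write $J_n=\sum_mJ_{n,m}z^m$. Choose $u$ with $T^0(u;m^+)\neq T^0(u;n^+)$ for all dominant $m\neq n$; only countably many $u$ are excluded. Put
\begin{equation}
A(m,\mu)=-\frac{d_\mu}{d_0}\,\frac{T^0\bigl(u;m^++(1-\lambda)\mu\bigr)-T_n(u)}{T^0(u;m^+)-T_n(u)} .
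\end{equation}

\begin{prop}\label{chains}
We have $J_{n,m}=J_{n,[m]}$ and $J_{n,n}=1$. For dominant $m\neq n$,
\begin{equation}\label{chain}
J_{n,m}=\sum_{L\geq1}\ \sum_{\mu_1,\dots,\mu_L\neq0}\ \prod_{a=1}^LA(m_{a-1},\mu_a).
\end{equation}
Here $m_0=m$ and $m_a=[m_{a-1}+\mu_a]$, and the sum is restricted by $m_L=n$ and $m_a\neq n$ for $a<L$. Each order in $p$ contains finitely many terms.
\end{prop}

\begin{proof}
The coefficient of $z^{m+\rho}$ in $\Delta\hT(u)J_n=T_n(u)\Delta J_n$ gives
\[
J_{n,m}=\sum_{\mu\neq0}A(m,\mu)J_{n,[m+\mu]} .
\]
We iterate this relation. A term $p^k$ in $d_\mu$ with $\mu\neq0$ has $Nk+\rho\cdot\mu\geq1$. A term $p^k$ in $J_{n,m'}$ has $Nk+\rho\cdot(n-m')\geq0$. Moreover $\rho\cdot[m']\geq\rho\cdot m'$. Hence a contribution of total order $p^k$ has at most $Nk+\rho\cdot(n-m)$ steps, and the iteration terminates in each order.
\end{proof}

Formula \eqref{chain} has no vanishing denominators, whether or not $n$ has resonances. It remains to find $T_n$.

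\section{Solution to all orders}\label{sec4}

\subsection{Implicit solution}

The $N$-body problem reduces to the following equation of Baxter type.

\begin{prop}\label{baxter}
Let $T$ be as in Lemma~\ref{formal}{\rm(a)}, and assume in addition that $s_j-s_k-\lambda\notin\Z$ for all $j,k$, including $j=k$. For each $i$ there are $c_k\in q^{|k|}\C[[q]]$, $k\in\Z$, with $c_0$ invertible, such that
\begin{equation}\label{TQ}
\sum_{r\in\Z}(-1)^rq^{r^2}\,T(s_i+k-r\lambda)\,c_{k-r}=0\qquad(k\in\Z).
\end{equation}
\end{prop}

\noindent(Proof in Appendix~\ref{appB}.)

\medskip
A \emph{loop} of length $L$ is a sequence $r=(r_1,\dots,r_L)$ of non-zero integers with sum $0$. We write $k_a=r_1+\dots+r_a$ and $|r|^2=\sum_ar_a^2$. For $t\in\C^N$ with $t_j-t_l\notin\Z$ $(j\ne l)$, we define
\begin{align}
W_r(u;t)&=\prod_{a=1}^L\prod_{l=1}^N\Bigl(1-\frac{r_a\lambda}{u+k_a-t_l}\Bigr),\\
F_j(t)&=\sum_{L\geq2}\frac{(-1)^{L-1}}{L}\sum_{r\text{ of length }L}q^{|r|^2}\sum_{k\in\Z}\Res_{u=t_j+k}W_r(u;t).\label{F}
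\end{align}
Since $|r|^2$ is even, $F_j$ is a power series in $p$. Each coefficient is a finite sum of rational functions.

\begin{theorem}\label{implicit}
The series $t_j$ of Lemma~\ref{formal}{\rm(a)} satisfy $t_j=s_j+F_j(t)$ for $j=1,\dots,N$.
\end{theorem}

\begin{proof}
The coefficients of both sides are rational in $(s,\lambda)$, so we may assume the hypothesis of Proposition~\ref{baxter}. Fix $j$ and $K\geq1$, and consider the matrix
\[
M_{kl}(u)=(-1)^{k-l}q^{(k-l)^2}\,T\bigl(u+k-(k-l)\lambda\bigr),\qquad|k|,|l|\leq K .
\]
By \eqref{TQ} with $i=j$, the matrix $M(s_j)$ annihilates $(c_l)_{|l|\leq K}$ modulo $q^{K+1}$. Since $c_0$ is invertible, $\det M(s_j)=O(q^{K+1})$. At $q=0$ the polynomial $\det M(u)$ has a simple root at $s_j$. This root therefore lifts to a root $u_K=s_j+O(q^{K+1})$.

Write $M=\operatorname{diag}(T(u+k))\,(I+B)$. Then $\det(I+B)$ equals $(u-u_K)/(u-t_j)$ times a series $1+O(q)$ whose coefficients are regular at $u=s_j$. Taking residues order by order in $q$, we get
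\[
t_j-u_K=\Res_{u=s_j}\log\det(I+B)=\sum_{L\geq2}\frac{(-1)^{L-1}}L\Res_{u=s_j}\operatorname{tr}B^L .
\]
The trace is a sum over closed walks in $[-K,K]$. The walk with starting point $k$ and steps $r$ contributes $q^{|r|^2}W_r(u+k;t)$. This has a pole at $s_j$ only if the walk visits $0$, and all such walks with $|r|^2\leq K$ stay in $[-K,K]$. So the right side equals $F_j(t)$ modulo $q^{K+1}$. Let $K\to\infty$.
\end{proof}

For example, for $N=2$ the loops $\pm(1,-1)$ give
\[
\cE_n=\cE_n^0+\frac{4g^2p}{(n_1-n_2+\lambda)^2-1}+O(p^2),
\]
in agreement with \cite[Section 3]{L}.

\subsection{Analyticity results}

For real $\lambda$ and $t$ near $n^+$, the individual terms of \eqref{F} can have small or vanishing denominators. For non-real $\lambda$ the points $n_j^+$ lie on distinct, equally spaced horizontal lines, and this difficulty disappears. We first estimate there, and then return to real $\lambda$ by the maximum principle.

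\begin{prop}\label{radius}
Let $\lambda>0$ and let $n$ be dominant. Write the roots of $T_n$ as $t_j=n_j^++\sum_{k\geq1}t_{j,k}(\lambda)p^k$. Then, with $p_0$ as in \eqref{p0},
\begin{equation}\label{bound}
|t_{j,k}(\lambda)|\leq\frac{\lambda}{50}\,p_0^{-k}\qquad\text{for all }N,\ n,\ j,\ k.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: one loop.} Let $\lambda$ be non-real, $b=|\Im\lambda|$ and $s=n^+$, and let $\max_l|t_l-s_l|\leq b/8$. Fix $j$ and a loop $r$, and put $I=[\min_a k_a,\max_a k_a]$. Let $\mathcal C$ be the curve of points at distance $b/2$ from the segment $s_j-I$. It encloses the poles $t_j-k_a$ of $W_r$ and no others. For $u\in\mathcal C$ and $x\in I$ we have $|u+x-t_j|\geq3b/8$, and $|u+x-t_l|\geq(|l-j|-5/8)b$ for $l\neq j$. Therefore
\begin{equation}\label{S}
\sum_l\frac1{|u+x-t_l|^{2}}\leq\frac1{b^2}\Bigl(3\cdot\frac{64}9+2\int_{3/2}^\infty\frac{d\xi}{(\xi-5/8)^2}\Bigr)<\frac{24}{b^2}.
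\end{equation}
Put $v_l=u-t_l$. The inequality $\log|1-\zeta|\leq-\Re\zeta+\frac12|\zeta|^2$, valid for all complex $\zeta$, gives
\[
\log|W_r|\leq|\lambda|\sum_l\Bigl|\sum_a\frac{r_a}{v_l+k_a}\Bigr|+\frac{|\lambda|^2}2\sum_ar_a^2\sum_l\frac1{|v_l+k_a|^2}.
\]
The walk is closed, so $\sum_a\int_{k_{a-1}}^{k_a}dx/(v_l+x)=0$, where $k_0=0$. Hence
\[
\sum_a\frac{r_a}{v_l+k_a}=\sum_a\int_{k_{a-1}}^{k_a}\frac{(x-k_a)\,dx}{(v_l+k_a)(v_l+x)} .
\]
This cancellation is what makes the sum over $l$ bounded independently of $N$. By \eqref{S} and the Cauchy--Schwarz inequality,
\[
|W_r|\leq\ee^{\kappa|r|^2}\quad\text{on }\mathcal C,\qquad\kappa=12\,(|\lambda|+|\lambda|^2)/b^2 .
\]
The length of $\mathcal C$ is at most $|r|^2+\pi b$, and $|r|^2\geq2$. So the sum of residues in \eqref{F} has modulus at most $\frac14(1+b)|r|^2\ee^{\kappa|r|^2}$.

\emph{Step 2: the fixed point.} Suppose that
\[
|p|<R=\frac{b\,\ee^{-2\kappa}}{100(1+b)},
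\]
and put $y=|q|\ee^\kappa<1/10$. Then $\sigma=\sum_{\nu\in\Z}\nu^2y^{\nu^2}\leq2.01y$, and the loops of length $L$ satisfy $\sum_r|r|^2y^{|r|^2}\leq L\sigma^L$. Consequently
\[
|F_j(t)|\leq\frac{1+b}4\sum_{L\geq2}\sigma^L\leq2(1+b)y^2\leq\frac b{50}.
\]
By Cauchy's estimate, the derivative of $F$ has $\ell^\infty$ operator norm at most $16/50$ on the polydisc $\max_l|t_l-s_l|\leq b/16$. So $t\mapsto s+F(t)$ is a contraction of this polydisc. Its fixed point is holomorphic in $|p|<R$ and lies within $b/50$ of $s$. By Theorem~\ref{implicit} and Lemma~\ref{formal}(b), its Taylor coefficients are the $t_{j,k}(\lambda)$. Thus
\[
|t_{j,k}(\lambda)|\leq|\lambda|R^{-k}/50 .
\]

\emph{Step 3: real $\lambda$.} On the rays $\arg\lambda=\pm\pi/3$ we have $2\kappa=32(1+1/|\lambda|)$, $1+1/b\leq\ee^{2/|\lambda|}$ and $1/|\lambda|=2\Re(1/\lambda)$. Hence $R^{-1}\leq|\ee^{40+70/\lambda}|$ on these rays, and there the function
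\[
\lambda^{-1}\,t_{j,k}(\lambda)\,\ee^{-k(40+70/\lambda)}
\]
has modulus at most $1/50$. By Lemma~\ref{formal}(b), $t_{j,k}$ is rational and has no pole in the sector $|\arg\lambda|\leq\pi/3$, except possibly at $0$. So the displayed function is holomorphic in the sector, tends to $0$ at the vertex, and grows at most polynomially. By the Phragm\'en--Lindel\"of principle it is bounded by $1/50$ throughout the sector.
\end{proof}

\subsection{Explicit solution}

For $\lambda>0$ and dominant $n$ we define the power series
\[
\cE_n=\sum_jt_j^2,\qquad\cJ_n=J_n/J_n(1,\dots,1).
\]
The denominator is invertible, by Lemma~\ref{unique} at $p=0$.

\begin{theorem}\label{main}
Let $N\geq2$ and $\lambda>0$.

{\rm(A)} The series $\cE_n$ and $T_n(u)$ are given by \eqref{good} and \eqref{F} at $s=n^+$, with $G(s)=\sum_js_j^2$ and $G(s)=T^0(u;s)$ respectively. If one of $\lambda,2\lambda,\dots,(N-1)\lambda$ is an integer, each coefficient is understood as its limit in $\lambda$, which exists. The series $J_n$ is given by \eqref{chain}.

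{\rm(B)} For every dominant $n$, the series $\cE_n$, $T_n$ and $\cJ_n$ converge for $|p|<p_0=\exp(-40-70/\lambda)$. The convergence of $\cJ_n$ is uniform in a complex neighborhood of the torus.

{\rm(C)} These functions continue analytically along $-1<p<1$, where they equal the sums \eqref{ML} of their series. For each such $p$, the functions $\Psi_n=|\Delta|^\lambda\cJ_n$ form an orthogonal basis of the symmetric square integrable functions on the torus, and
\[
H\Psi_n=\cE_n\Psi_n,\qquad\hT(u)\cJ_n=T_n(u)\cJ_n .
\]
The polynomials $T_n$ are pairwise distinct.

{\rm(D)} For every $0\leq q<1$, the monodromy around $|z|=1$ of the ordinary differential equation
\begin{equation}\label{ode}
\sum_{r\in\Z}(-1)^rq^{r^2}z^r\,T_n\Bigl(z\frac d{dz}+r(1-\lambda)\Bigr)f=0
\end{equation}
has characteristic polynomial $\prod_j(X-\ee^{2\pi\ii n_j^+})$.
\end{theorem}

\begin{proof}
(A) For non-real $\lambda$ this follows from Theorem~\ref{implicit}, Lemma~\ref{formal}(b) and Proposition~\ref{chains}. The coefficients are rational in $\lambda$ and regular for $\lambda>0$, which gives the statement for real $\lambda$.

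(B) The claim for $\cE_n$ and $T_n$ is Proposition~\ref{radius}. To transfer it to $\cJ_n$, let $\Delta_0=\Delta|_{p=0}$ and $\Omega=\Delta/\Delta_0$, and write $\Psi=|\Delta_0|^\lambda\varphi$ with $\varphi=\Omega^\lambda\cJ$. Let $\cH$ be the space of symmetric functions that are square integrable with weight $|\Delta_0|^{2\lambda}$. On $\cH$ the Hamiltonian is $H_0+U(p)$, where $H_0$ is diagonal in the Jack basis with eigenvalues $\cE^0_m$, and
\[
U(p)=-2g\sum_{\nu\geq1}\frac{\nu p^\nu}{1-p^\nu}\sum_{j\neq k}(z_j/z_k)^\nu .
\]
Let $\cH_\eps\subset\cH$ be the Hilbert space with norm $\|\varphi\|^2_\eps=\sum_m|\varphi_m|^2\ee^{2\eps\max_j|m_j|}$, where the $\varphi_m$ are the coefficients in the orthonormal Jack basis. In Appendix~\ref{appC} we prove two facts.
\begin{itemize}
\item[(i)] $\cH_\eps$ embeds continuously in the bounded holomorphic functions on $\sum_j|\Im x_j|<\eps/2$.
\item[(ii)] $U(p)$ is bounded on $\cH_\eps$ and holomorphic for $|p|<\ee^{-\eps}$.
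\end{itemize}

Take $\eps=1$, and let $T_{n,r}$ be the eigenvalue of $\hT_r$ determined by $T_n$. For $|p|<p_0$ define
\[
\cA(p)\varphi=\Bigl((H_0+U(p)-\cE_n)\varphi,\ \bigl((\hT_r-T_{n,r})\Omega^{-\lambda}\varphi\bigr)_{r=1}^N,\ (\Omega^{-\lambda}\varphi)|_{x=0}\Bigr).
\]
This is a holomorphic family of bounded operators from the domain of $H_0$ in $\cH_1$, with the graph norm, to $\cH_1\oplus(L^2)^N\oplus\C$. Its first component is Fredholm, because $H_0$ has compact resolvent. It is injective by Lemma~\ref{unique}. So each $\cA(p_1)$ is bounded below and has a bounded left inverse $B$.

Near $p_1$, the only possible solution of $\cA(p)\varphi=\omega$, with $\omega=(0,0,1)$, is the holomorphic function
\[
\varphi(p)=(B\cA(p))^{-1}B\omega .
\]
For $p_1=0$, the formal solution $\Omega^\lambda\cJ_n$ must be the Taylor series of this function. Hence $\cA(p)\varphi(p)=\omega$ near $0$. By the identity theorem, the set of points near which a holomorphic solution exists is closed in the disc $|p|<p_0$, and it is clearly open. So there is a unique holomorphic solution on the whole disc, and (B) follows from (i).

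(C) Rellich's theorem gives an orthonormal eigenbasis of $H_0+U(p)$ in $\cH$ that is analytic on $(-1,1)$. Near any $p_1\in(-1,1)$ its vectors are also analytic in $\cH_\eps$, provided $\ee^{-\eps}>|p_1|$. Indeed, by (ii), the Riesz projections in $\cH$ and in $\cH_\eps$ around an eigenvalue are holomorphic and of finite rank. They agree on the dense subspace $\cH_\eps$, so they have the same range. This range therefore has a holomorphic frame in $\cH_\eps$.

Group the basis vectors whose eigenvalues coincide as functions of $p$. Each group is finite, and for all but countably many $p$ it spans an eigenspace. By Lemma~\ref{commute} and continuity, its span is invariant under the operators $\Omega^\lambda\hT_r\Omega^{-\lambda}$ for all $p$. These operators act on it by commuting analytic Hermitian matrices. We apply Rellich's theorem to them one after another, regrouping each time. The result is an analytic orthonormal basis of joint eigenfunctions. By Lemma~\ref{unique}, we can renormalize each $\cJ=\Omega^{-\lambda}\varphi$ to be $1$ at $x=0$, and distinct basis vectors have distinct joint eigenvalues.

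At $p=0$ this basis consists of the Jack polynomials, which labels the branches by dominant $n$. For small real $p$, branch $n$ is not orthogonal to the function $\cJ_n$ of (B). So it has the eigenvalue $T_n$, and it equals $\cJ_n$ by Lemma~\ref{unique}. This gives the continuation, and \eqref{ML} applies.

(D) The leading coefficient of \eqref{ode} is $(p;p)\Theta(qz)$, which has no zero on $|z|=1$. The monodromy matrix is therefore holomorphic in $|q|<1$, in $\lambda$, and in the coefficients of the monic polynomial $T$. In particular it is defined over $\C[[q]]$ when $T$ is a formal series.

In the situation of Proposition~\ref{baxter}, $\sum_kc_kz^{s_i+k}$ is a formal solution that is non-zero modulo $q$ and has multiplier $\ee^{2\pi\ii s_i}$. These $N$ multipliers are distinct, so the characteristic polynomial is $\prod_i(X-\ee^{2\pi\ii s_i})$. By continuity of each coefficient in $q$, this persists for $s=n^+$ with $\lambda$ non-real, and then for $\lambda>0$. By (B) and (C) it holds for all $0\leq q<1$.
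\end{proof}

\subsection{An obstruction to convergence in the unit disc}

The summation method in Theorem~\ref{main}(C) cannot be replaced by ordinary convergence.

\begin{theorem}\label{counter}
For $N=2$ and $\lambda=2$ there is a dominant $n$ such that the series $\cE_n$ has radius of convergence less than $1$.
\end{theorem}

\begin{proof}
Write $p=\ee^{2\pi\ii\tau}$ and $x_1-x_2=2\pi x$. Let $\wp(x|\tau)$ and the odd theta function $\vartheta(x|\tau)$ belong to the lattice $\Z+\tau\Z$. At total momentum zero,
\[
H=(2\pi^2)^{-1}(-\partial_x^2+2\wp)+4c_0 .
\]
Suppose that $\vartheta'(a|\tau)=0$ and $2a\notin\Z+\tau\Z$. By Hermite's solution of Lam\'e's equation \cite[Chapter XXIII]{WW}, the function
\[
\psi=\bigl(\vartheta(x+a)+\vartheta(x-a)\bigr)/\vartheta(x)
\]
satisfies $-\psi''+2\wp\psi=-\wp(a)\psi$. It is non-zero, even and $1$-periodic, and it vanishes at $0$. So $\psi/\vartheta^2$ is analytic on the real line. For $0<p<1$ it follows that $4c_0-\wp(a|\tau)/2\pi^2$ is one of the eigenvalues $\cE_n$.

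Put $\sigma=-1/\tau$ and $a\sigma=\frac12+\eps$. By Jacobi's imaginary transformation, $\wp(a|\tau)=\sigma^2\wp(\frac12+\eps|\sigma)$, and the condition $\vartheta'(a|\tau)=0$ becomes
\begin{equation}\label{crit}
G(\eps,\sigma)=-2\pi\ii\,(\tfrac12+\eps)/\sigma,\qquad G(\eps,\sigma)=(\vartheta'/\vartheta)(\tfrac12+\eps|\sigma).
\end{equation}
The function $G$ is odd in $\eps$, and it depends on $\sigma$ only through $P=\ee^{2\pi\ii\sigma}$. Moreover
\[
G_1(\sigma):=\partial_\eps G(0,\sigma)=-\pi^2\,\frac{\sum_{k\geq0}(2k+1)^2P^{k(k+1)/2}}{\sum_{k\geq0}P^{k(k+1)/2}} ,
\]
where the denominator has no zeros for $|P|<1$. The numerator $1+9P+25P^3+\dots$ is negative at $P=-1/5$. So $G_1$ has a zero on the line $\Re\sigma=\frac12$. Let $\sigma_0$ be the highest one.

Choose $Y>\Im\sigma_0$ with $G_1\neq0$ for $\Im\sigma\geq Y$. Let $K$ consist of a small circle about $\sigma_0$ and the vertical segment from its top to height $Y$, so that $G_1\neq0$ on $K$. For large $R$, the implicit function theorem gives a holomorphic solution
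\[
\eps(\sigma)=-\frac{\pi\ii}{\sigma G_1(\sigma)}+O(\sigma^{-2})
\]
of \eqref{crit} near the connected set $\{\Im\sigma\geq Y,\ |\sigma|\geq R\}\cup\bigcup_{m\in\Z,\,m\geq R}(K+m)$. For large imaginary $\sigma$ we have $\eps\neq0$ small, so this solution gives an eigenvalue $\cE_n$. Some $n$ occurs for uncountably many such $\sigma$.

Suppose that this $\cE_n$ is holomorphic in $|p|<1$. Then $h(\sigma)=\wp(\frac12+\eps(\sigma)|\sigma)$ extends holomorphically to the upper half-plane. As $m\to\infty$,
\[
m^2\bigl(h(\sigma+m)-\wp(\tfrac12|\sigma)\bigr)\longrightarrow-\frac{\pi^2\,\wp''(\frac12|\sigma)}{2\,G_1(\sigma)^2}
\]
uniformly on the circle. By the maximum principle, the limit extends holomorphically inside the circle. But $\wp''(\frac12|\sigma)$ never vanishes, so the limit has a pole at $\sigma_0$. This is a contradiction.
\end{proof}

\section{Final remarks}\label{sec5}

\noindent\textbf{1.} For dominant $n$ without resonances, the eigenvalue of \cite{L}, ordered in powers of $p$, equals $\cE_n$. It therefore converges in the disc \eqref{p0}. To see this, expand $\Delta^\lambda J_n=\sum_m\psi(m)z^{m^+}$ in the variables \eqref{w}. Also expand $V(x_j-x_k)=-\sum_\nu S_\nu(z_k/z_j)^\nu$ for $j<k$, which defines the coefficients $S_\nu$ of \cite{L}. Then
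\[
(\cE^0_m-\cE_n)\psi(m)=2g\sum_{j<k}\sum_\nu S_\nu\,\psi(m+\nu\alpha_{jk}).
\]
Langmann's coefficients $\alpha_n(m)$ solve the transposed system. The pairing $\sum_m\alpha_n(m)\psi(m)$ is finite in each order of $p$ and equals $1+O(p)$. So the two eigenvalues agree. We make no claim about convergence in the ordering of terms used in \cite{L}.

\medskip\noindent\textbf{2.} The best constant in \eqref{p0} is unknown. We also do not know whether the radius for $\cE_n$ stays bounded below as $\lambda\downarrow0$, uniformly in $N$ and $n$.

\medskip\noindent\textbf{3.} Theorem~\ref{main}(D) is an exact quantization condition of the kind proposed in \cite{NS}. It is necessary but does not single out the spectrum, since at $q=0$ it is also satisfied by $T^0(u;m^+)$ for non-dominant $m$. The physical solutions are those obtained by continuation from dominant $n$.

\appendix

\section{Properties of the commuting operators}\label{appA}

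\begin{proof}[Proof of Lemma~\ref{commute}]
By \eqref{That},
\[
\Delta^\lambda\hT(u)\Delta^{-\lambda}\Psi=\prod_j(u+\ii\partial_{\xi_j})\bigl[G(\xi)\Psi(x+\xi)\bigr]_{\xi=0},\qquad
G(\xi)=\frac{\Delta(x)^{\lambda-1}\Delta(x+\lambda\xi)}{\Delta(x+\xi)^{\lambda}} .
\]
We may compute modulo all $\xi_j^2$, so that $(\xi_j-\xi_k)^2=-2\xi_j\xi_k$ and $(\xi_j-\xi_k)^3=0$. Taylor expansion of $\log\theta$ then gives $G=\prod_{j<k}\bigl(1+gV(x_j-x_k)\xi_j\xi_k\bigr)$. Hence
\begin{equation}\label{match}
\Delta^\lambda\hT(u)\Delta^{-\lambda}=\sum_M\ \prod_{\{j,k\}\in M}\bigl(-gV(x_j-x_k)\bigr)\prod_{l\notin\bigcup M}(u-\delta_l),
\end{equation}
where $M$ runs over all sets of disjoint pairs. Oshima and Sekiguchi \cite{OS} proved that the coefficients of \eqref{match} in $u$ commute whenever $V=\wp+\text{const}$. The formula for $H$ is read off from \eqref{match}.

For $\lambda>N$, symmetry follows from \eqref{match} by integration by parts, since $|\Delta|^\lambda f$ is of class $C^N$. Both sides of the symmetry relation extend holomorphically to $\Re\lambda>0$, so it holds for all $\lambda>0$.
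\end{proof}

\begin{proof}[Proof of Lemma~\ref{unique}]
Expand $\hT_r$ at $x=0$ into homogeneous parts. The lowest part $R_r$ has degree $-r$ and is obtained by replacing $\theta(x)$ by $x$. The $R_r$ commute, and
\[
L:=R_1^2-2R_2=-\sum_j\partial_j^2-2\lambda\sum_{j<k}\frac{\partial_j-\partial_k}{x_j-x_k}.
\]
Let $D_j$ be $-\ii$ times the rational Dunkl operators with parameter $\lambda$. We use two known facts. First, on symmetric functions, $\sum_jD_j^2$ acts as $L$, and the elementary symmetric polynomial $e_r(D)$ acts as a differential operator $R_r'$. This operator has rational coefficients, degree $-r$ and principal symbol $e_r$, and it commutes with $L$ \cite{He}. Second, $\bar h(\ii D)h>0$ for every non-zero homogeneous polynomial $h$, where the bar conjugates the coefficients \cite{Du}.

We claim that $R_r=R'_r$. Otherwise their difference has order less than $r$, so its principal symbol $\sigma(x,\pi)$ is homogeneous of negative degree in $x$. Commutation with $L$ gives $\pi\cdot\nabla_x\sigma=0$. For generic $\pi$ it follows that $\sigma(x,\pi)=\lim_{\tau\to\infty}\sigma(x+\tau\pi,\pi)=0$, a contradiction.

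Now suppose $f\neq0$, and let $h$ be its lowest homogeneous part. The lowest order of the eigenvalue equations gives $e_r(D)h=R_rh=0$ for $r=1,\dots,N$. If $f$ vanishes at $0$, then $\bar h$ is a polynomial in the $e_r$ without constant term. So $\bar h(\ii D)h=0$, which is impossible.
\end{proof}

\section{Proof of Proposition~\ref{baxter}}\label{appB}

We apply a formal beta integral to the eigenvalue equation, chosen so that the result is the integral of a total derivative.

\emph{A theta function identity.} Introduce parameters $y_1,\dots,y_N$ and write $z_j=y_j\eta_j$, so that $\delta_j=\eta_j\partial/\partial\eta_j$. Put $\eta=\eta_1\cdots\eta_N$ and
\[
\phi(\zeta)=\zeta^{-(N-1)/2}\prod_k\Theta(\zeta/y_k),\qquad
\cD(z)=(p;p)\Theta(\eta)\Delta(z)=\Delta(z)\sum_r(-1)^rp^{r(r-1)/2}\eta^r .
\]
The operator $\lambda\delta'_j$ acts on $\eta^r$ as multiplication by $r\lambda$. So the eigenvalue equations $\hT(u-r\lambda)J=T(u-r\lambda)J$ combine to
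\begin{equation}\label{B1}
\sum_r(-1)^rp^{r(r-1)/2}\,T(u-r\lambda)\,\eta^r\Delta J=\Bigl[\prod_l(u-\lambda\delta'_l-\delta_l)\,\cD(z')J(z)\Bigr]_{z'=z}.
\end{equation}
Both $\phi$, and $\cD$ as a function of any one variable, are $\zeta^{-(N-1)/2}$ times a holomorphic function on $\C^*$. Both satisfy
\[
f(p\zeta)=(-1)^Np^{-(N-1)/2}y_1\cdots y_N\,\zeta^{-N}f(\zeta).
\]
Such functions form a space of dimension $N$, so an alternating function of $N+1$ variables that lies in this space in each variable is zero. Since $\cD$ is alternating, we obtain
\begin{equation}\label{B2}
\phi(\zeta)\cD(z)=\sum_j\phi(z_j)\,\cD(z)|_{z_j=\zeta}.
\end{equation}

\emph{Expansion.} From now on $w_0,\dots,w_{N-1}$ denote the expressions \eqref{w} in $y$ instead of $z$. Let
\[
\cS=\C[\eta_1^{\pm1},\dots,\eta_N^{\pm1}][[w]]\supset\cR ,
\]
and let $\fm$ be the ideal generated by the $w_j$. We drop the constant prefactors $y^\rho$ of $\Delta$ and $\cD$, and $y^{s-\lambda\rho}$ of $J$. Using $\Theta(z)=-z\Theta(1/z)$ for the factors with $k>j$, we see that $\phi(z_j)$ equals, up to sign and a monomial in $y$,
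\[
\chi_j=\eta_j^{\rho_j}(1-\eta_j)U_j ,
\]
where $U_j\in1+\fm$ involves no $\eta_l$ with $l\neq j$. Set $\zeta=-y_1$ in \eqref{B2} and clear monomials. This gives
\begin{equation}\label{B3}
C\,\cD=\sum_j\chi_j\cD_j ,
\end{equation}
where $0\neq C\in\C[[w]]$, and $\cD_j\in\bigl(\prod_{l\neq j}\eta_l^{\rho_l}\bigr)\cS$ does not involve $\eta_j$.

\emph{The formal integral.} Fix $i$, and let $u\in s_i+\Z$. Define a $\C[[w]]$-linear functional coefficientwise by
\[
\Bigl\langle\prod_j\eta_j^{a_j}(1-\eta_j)^{\lambda-1}\Bigr\rangle=\prod_j\beta(a_j),\qquad
\beta(a)=\frac{\Gamma(1-\lambda-a)}{\Gamma(1-a)},\qquad a_j\in s_j-s_i+\Z .
\]
These values are finite by hypothesis. Since $a\beta(a)=(a+\lambda)\beta(a+1)$, the functional annihilates every term containing $\delta_j[\eta_j^a(1-\eta_j)^\lambda]$.

Let $K_u=\prod_j\eta_j^{-u}\chi_j^{\lambda-1}$. Multiply \eqref{B1} by $CK_u$ and insert \eqref{B3}. The $j$th term on the right becomes
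\[
K_u\bigl(u\chi_jG_j-\lambda(\delta_j\chi_j)G_j-\chi_j\delta_jG_j\bigr)=-\delta_j(K_u\chi_jG_j),
\]
where $G_j=[\prod_{l\neq j}(u-\lambda\delta'_l-\delta_l)\cD_j(z')J(z)]_{z'=z}$. The functional annihilates this term. We cancel $C$ and use $K_u\eta^r=K_{u-r}$. Let $Q(u)\in\C[[p]]$ be the part of $\langle K_u\Delta J\rangle$ that consists of powers of $p=w_0\cdots w_{N-1}$. Then
\begin{equation}\label{B4}
\sum_r(-1)^rp^{r(r-1)/2}\,T(u-r\lambda)\,Q(u-r)=0 .
\end{equation}

\emph{Orders in $p$.} We have
\[
K_u\Delta J=\prod_j\eta_j^{s_j-u}(1-\eta_j)^{\lambda-1}\cdot Z,\qquad Z\in1+\fm .
\]
Hence $Q(s_i)\equiv\prod_j\beta(s_j-s_i)\neq0$ modulo $p$. In the factors of $\Delta$, $J$ and $U_i$, each $\eta_i^{-1}$ is accompanied by $w_i$, where $w_N:=w_0$. So the coefficient of $p^m$ in $Z$ contains only powers $\eta_i^e$ with $e\geq-m$. Now $\beta(e-k)=0$ for integers $e>k$, and therefore $Q(s_i+k)=O(p^{-k})$ for $k<0$. Thus $c_k=q^kQ(s_i+k)$ lies in $q^{|k|}\C[[q]]$ for all $k$, and \eqref{B4} becomes \eqref{TQ}. \qed

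\section{The spaces $\cH_\eps$}\label{appC}

We prove (i) and (ii) from the proof of Theorem~\ref{main}. Let $\mathcal P_d$ be the space of symmetric Laurent polynomials with all exponents in $[-d,d]$. By triangularity it is spanned by the Jack polynomials with $\max_j|m_j|\leq d$. The constants below may depend on $N$ and $\lambda$; this does not affect the radius in Theorem~\ref{main}.

(i) Let $f\in\mathcal P_d$. By Bernstein's inequality, $|f|\geq\frac12\sup|f|$ on some cube of side $1/(N(d+1))$ in the torus. The integral of $|\Delta_0|^{2\lambda}$ over any such cube is at least $c(1+d)^{-C}$. Hence $\sup|f|\leq C'(1+d)^{C}\|f\|_{\cH}$ on the torus. For complex $x$ we also have $|f(x)|\leq\ee^{d\sum_j|\Im x_j|}\sup|f|$. Apply these bounds to the components of $\varphi\in\cH_\eps$ in $\mathcal P_d\ominus\mathcal P_{d-1}$, and sum over $d$.

(ii) Multiplication by $\sum_{j\neq k}(z_j/z_k)^\nu$ is self-adjoint on $\cH$, has norm at most $N^2$, and maps $\mathcal P_d$ into $\mathcal P_{d+\nu}$. It therefore connects $\mathcal P_d\ominus\mathcal P_{d-1}$ with $\mathcal P_{d'}\ominus\mathcal P_{d'-1}$ only when $|d-d'|\leq\nu$. So its norm on $\cH_\eps$ is at most $(2\nu+1)N^2\ee^{\eps\nu}$, and the series for $U(p)$ converges in operator norm for $|p|<\ee^{-\eps}$. \qed

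\begin{thebibliography}{99}\small

\bibitem{DGP} H. Desiraju, P. Ghosal and A. Prokhorov, \emph{Proof of Zamolodchikov conjecture for semi-classical conformal blocks on the torus}, arXiv:2407.05839.

\bibitem{DP} E. D'Hoker and D. H. Phong, \emph{Calogero--Moser systems in $SU(N)$ Seiberg--Witten theory}, Nucl. Phys. B 513 (1998) 405--444.

\bibitem{Du} C. F. Dunkl, \emph{Integral kernels with reflection group invariance}, Canad. J. Math. 43 (1991) 1213--1227.

\bibitem{Go} I. J. Good, \emph{Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes}, Proc. Cambridge Philos. Soc. 56 (1960) 367--380.

\bibitem{GN} A. Grekov and N. Nekrasov, \emph{Elliptic Calogero--Moser system, crossed and folded instantons, and bilinear identities}, arXiv:2310.04571.

\bibitem{Har} G. H. Hardy, \emph{Divergent Series}, Oxford University Press, 1949.

\bibitem{Ha} K. Hasegawa, \emph{Ruijsenaars' commuting difference operators as commuting transfer matrices}, Commun. Math. Phys. 187 (1997) 289--325.

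\bibitem{He} G. J. Heckman, \emph{A remark on the Dunkl differential-difference operators}, in: Harmonic Analysis on Reductive Groups, Progr. Math. 101, Birkh\"auser, 1991, 181--191.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{KT} Y. Komori and K. Takemura, \emph{The perturbation of the quantum Calogero--Moser--Sutherland system and related results}, Commun. Math. Phys. 227 (2002) 93--118.

\bibitem{KMS} V. B. Kuznetsov, V. V. Mangazeev and E. K. Sklyanin, \emph{$Q$-operator and factorised separation chain for Jack polynomials}, Indag. Math. 14 (2003) 451--482.

\bibitem{L} E. Langmann, \emph{Explicit solution of the (quantum) elliptic Calogero--Sutherland model}, Ann. Henri Poincar\'e 15 (2014) 755--791; arXiv:math-ph/0401029.

\bibitem{LNS} E. Langmann, M. Noumi and J. Shiraishi, \emph{Construction of eigenfunctions for the elliptic Ruijsenaars difference operators}, arXiv:2012.05664.

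\bibitem{LF} B. Le Floch, \emph{Convergence of Nekrasov instanton sum with adjoint matter}, arXiv:2602.19425.

\bibitem{NS} N. Nekrasov and S. Shatashvili, \emph{Quantization of integrable systems and four dimensional gauge theories}, arXiv:0908.4052.

\bibitem{NoS} M. Noumi and A. Sano, \emph{An infinite family of higher-order difference operators that commute with Ruijsenaars operators of type $A$}, arXiv:2012.03135.

\bibitem{OS} T. Oshima and H. Sekiguchi, \emph{Commuting families of differential operators invariant under the action of a Weyl group}, J. Math. Sci. Univ. Tokyo 2 (1995) 1--75.

\bibitem{PG} V. Pasquier and M. Gaudin, \emph{The periodic Toda chain and a matrix generalization of the Bessel function recursion relations}, J. Phys. A 25 (1992) 5243--5252.

\bibitem{Ta} K. Takemura, \emph{Analytic continuation of eigenvalues of the Lam\'e operator}, arXiv:math/0311307.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

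\end{thebibliography}

\end{document}
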